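\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\dP}{\mathbf{P}}
\newcommand{\dD}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
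\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1.} (\emph{#2}).}

\begin{document}

\title[Duality for Borel claims]{Duality for Borel Claims in\\ Multi-dimensional Martingale Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martingale optimal transport is studied for any number of assets and dates. The assets are divided into groups, and the law of each group is prescribed at each date. The classical duality, with pointwise superhedging and bounded trading strategies, is shown to hold for all Borel claims of linear growth if and only if, at each step, the initial law is carried by countably many irreducible components. The same condition is necessary and sufficient for the duality in the bidual studied by Ekren and Soner. When each group is a single asset, a complete duality is proved with no condition on the marginals. It covers all non-negative Borel claims, the dual problem is attained, and the polar sets are characterized.
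\end{abstract}

\maketitle

\section{Introduction}

Kellerer \cite{Kel} proved that the Kantorovich duality needs no continuity. For finitely many marginals and a bounded Borel function $f$, the largest expectation of $f$ over all couplings is the smallest cost of dominating $f$, at every point, by a sum of functions of one variable.

Martingale optimal transport \cite{BHP,GHT} admits only those couplings that are martingales. Let $X_t=(X^1_t,\dots,X^m_t)$, $t=0,\dots,T$, be the prices of $m$ groups of assets, with $X^i_t\in\R^{d_i}$. Let $\cQ$ be the set of martingale laws under which each $X^i_t$ has a given distribution $\mu^i_t$. The primal and the dual values of a claim $f$ are
\begin{align*}
\dP(f)&:=\sup_{\eta\in\cQ}\eta(f),\\
\dD(f)&:=\in\!\!\!\!\!\phantom{f}\hspace{-6pt}
\end{align*}
\vspace{-32pt}
\[
\inf\Big\{\sum_{t,i}\mu^i_t(\phi^i_t)\ :\ \sum_{t,i}\phi^i_t(X^i_t)+\sum_t H_t\cdot(X_t-X_{t-1})\ge f\Big\}.
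\]
Here the options $\phi^i_t$ are Borel and grow at most linearly, the strategy $H$ is predictable and bounded, and the inequality is required on every path. The case $m=1$ is the multi-dimensional martingale transport. The case $d_1=\dots=d_m=1$ describes a market with call options on each asset.

The two values agree for continuous claims \cite{BHP,Z}. For Borel claims they may differ, as Beiglb\"ock, Nutz and Touzi \cite[Example 8.1]{BNT} showed with two uniform marginals. Ekren and Soner \cite{ES} moved the problem to the bidual of the space of continuous claims, where the Borel claims are naturally embedded. They identified the natural hedges there, found that the gap of \cite{BNT} survives, and concluded that at least the polar sets have to be added. Two questions remained. For which marginals are the natural hedges sufficient? When they are not, what has to be added?

We answer the first question in general. De March and Touzi \cite{DT} associate with two measures in convex order a partition of the space into convex \emph{irreducible components}; see also \cite{GKL,OS}. Theorem \ref{t.main} shows that the following are equivalent.
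\begin{itemize}
\item Each $\mu^i_{t-1}$ is carried by countably many components of $(\mu^i_{t-1},\mu^i_t)$.
\item $\dP(f)=\dD(f)$ for every Borel claim $f$ of linear growth.
\item The duality in the bidual holds with the natural hedges of \cite{ES}.
\end{itemize}
In particular, Kellerer's duality extends to irreducible marginals in every dimension and for any number of dates, with no exceptional paths and no generalized integrals. When the condition fails, unbounded strategies and integrable options do not close the gap.

We answer the second question for single-asset marginals, with any number of assets and dates. The indicator of one explicit polar set closes the gap, both for Borel claims and in the bidual (Corollary \ref{c.one}). Moreover, Theorem \ref{t.complete} gives an optimal superhedge for every non-negative Borel claim. It is valid on an explicit set of paths, and it consists of non-negative options, calendar spreads of convex payoffs and a Borel trading strategy. For groups of higher dimension with uncountably many non-trivial components we prove that there is a gap, but we do not describe the claims that remove it.

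The first theorem rests on a primal statement, Proposition \ref{p.repair}. If there are countably many components, then a process with the correct marginals and a small drift becomes a martingale with the same marginals after a change on an event of small probability. This gives bounds on almost optimal hedges that are uniform in the claim. Bounds of this kind are what the method of \cite{ES} calls for. The second theorem rests on a normal form for superhedges, in which every static position is non-negative and the wealth is non-negative \emph{before} the options of each date are paid. Limits of hedges can then be taken path by path.

The closest earlier results are as follows. A quasi-sure duality with attainment was proved for one asset in \cite{BNT} for one period, and by Nutz, Stebegg and Tan \cite{NST} for several periods. De March \cite{Dem} obtained a one-period version for joint marginals, and a pointwise version on each component. His results use generalized integrals, and they hold in low dimensions or under an assumption implied by the continuum hypothesis. For several assets with single-asset marginals, the duality for continuous claims is in \cite{EGLO}. Dual attainment was proved by Lim \cite{Lim1,Lim2} and by Che, Lim and Sun \cite{CLS} for irreducible marginals and regular claims. Theorem \ref{t.complete} needs neither hypothesis.

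Several of our tools come from these and other papers. The use of Choquet's theorem is due to Kellerer. Convex envelopes of the dual variables and their generalized price appear in \cite{BJ,BNT,NST,Lim1}. Relaxations of the martingale constraint are used in \cite{DoS,GO}. Mattesini and Wiesel \cite{MW} penalize the drift as we do. They remove a small drift in one period when some martingale coupling has a density, with respect to the product of the marginals, that is bounded above and away from zero. Lemma \ref{l.order} is a variant of the stability of the convex order found by Carlier, Malamut and Sylvestre \cite{CMS}.

Section \ref{s.pre} fixes the notation. Section \ref{s.repair} shows how to remove a small drift, and Section \ref{s.dual} proves the equivalence stated above. Single-asset marginals are treated in Section \ref{s.single}. Two auxiliary lemmas are in the Appendix.

\section{Preliminaries}\label{s.pre}

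\subsection{Set-up}
Fix $T\ge0$ and dimensions $d_1,\dots,d_m$ with sum $d$. Let $X$ be the canonical process on $\Om:=(\R^d)^{T+1}$ and let $(\cF_t)$ be the filtration it generates. We are given probability measures $\mu^i_t$ on $\R^{d_i}$ with finite first moments. They increase in the convex order, $\mu^i_{t-1}\le_c\mu^i_t$.

Let $\Pi$ be the set of probability measures on $\Om$ with these marginals, and let $\cQ$ consist of those under which $X$ is an $(\cF_t)$-martingale. By Strassen's theorem \cite{S}, $\cQ$ is not empty. A set is \emph{polar} if it is null for every $\eta\in\cQ$. Set
\[
\ell:=1+\sum_{t,i}|X^i_t|,\qquad \|f\|_\ell:=\sup_\Om\frac{|f|}{\ell},\qquad \|\eta\|_\ell:=\int\ell\,d|\eta| .
\]
The spaces $\cC_\ell$ and $\cB_\ell$ consist of the continuous and of the Borel functions with $\|f\|_\ell<\infty$. For functions on $\R^{d_i}$ we use the weight $1+|x|$. Convergence of finite measures is always tested against continuous functions of linear growth. The function $\ell$ is uniformly integrable over $\Pi$, so $\Pi$ and $\cQ$ are compact. We write $L$ for the common value of $\eta(\ell)$ on $\Pi$.

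A \emph{strategy} is a family of $\cF_{t-1}$-measurable maps $H^i_t:\Om\to\R^{d_i}$, $1\le t\le T$. For a strategy $H$ and functions $\phi^i_t$ on $\R^{d_i}$, set $\|H\|:=\max_{t,i}\sup|H^i_t|$ and
\[
H\cdot X:=\sum_{t}H_t\cdot(X_t-X_{t-1}),\quad \oplus\phi:=\sum_{t,i}\phi^i_t(X^i_t),\quad \mu(\phi):=\sum_{t,i}\mu^i_t(\phi^i_t).
\]
Then $|H\cdot X|\le2\|H\|\ell$. We use the following fact \cite[Theorem 2]{JS}. If $Z$ is an $\eta$-martingale, then
\begin{equation}\label{e.js}
\eta\big((H\cdot Z)^-\big)<\infty\quad\Rightarrow\quad\eta(H\cdot Z)=0 .
\end{equation}
The total \emph{drift} of $\eta\in\Pi$ is
\begin{equation}\label{e.drift}
\varrho(\eta):=\sum_{t,i}\E^\eta\big|\E^\eta[X^i_t\,|\,\cF_{t-1}]-X^i_{t-1}\big|=\sup_{\|H\|\le1}\eta(H\cdot X).
\end{equation}
The supremum may be restricted to continuous $H$. Hence $\varrho$ is convex and lower semi-continuous, and it vanishes exactly on $\cQ$.

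\subsection{The bidual}
Following \cite{ES}, let $\cX:=\cC_\ell$. Let $\cH$ be the closure in $\cX$ of the functions $\oplus\phi-\mu(\phi)+H\cdot X$, where $\phi$ is continuous of linear growth and $H$ is continuous and bounded. Set
\[
\fH:=(\cH^\perp)^\perp\subset\cX'',\qquad \dP(\fa):=\sup_{\eta\in\cQ}\fa(\eta),\quad \fa\in\cX''.
\]
For $m=T=1$, the space $\fH$ is the one described in \cite[Theorem 8.2]{ES}. We regard $\cX$ as a subspace of $\cX''$. On compactly supported functions, each $\eta\in\cX'$ is given by a measure $\eta^c$. A Borel set $N$ defines $\fI(\one_N)\in\cX''$ through $\fI(\one_N)(\eta):=\eta^c(N)$.

\subsection{Irreducible components}
Let $C(\rho)$ be the closed convex hull of the support of a measure $\rho$. Given $\mu\le_c\nu$ on $\R^k$, De March and Touzi \cite[Theorem 2.1]{DT} construct a martingale coupling $\hat\pi=\mu(dx)\hat\pi_x(dy)$ with two properties.
\begin{itemize}
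\item Every martingale coupling $\pi$ of $\mu$ and $\nu$ satisfies $C(\pi_x)\subset C(\hat\pi_x)$ for $\mu$-a.e.\ $x$.
\item The relative interior $I(x)$ of $C(\hat\pi_x)$ contains $x$, and any two of these sets are equal or disjoint.
\end{itemize}
The sets $I(x)$ are the \emph{components} of $(\mu,\nu)$. They depend measurably on $x$. We discard a $\mu$-null Borel set, so that $\hat\pi_x$ and $\dist(y,I(x))$ are Borel.

Our positive results hold under the following assumption. It allows uncountably many components, provided that they are points.

\begin{asm}\label{a.main}
For each $i$ and $t\ge1$, a Borel set $F^i_t\subset\R^{d_i}$ is given. For the pair $(\mu^i_{t-1},\mu^i_t)$, the component of $\mu^i_{t-1}$-a.e.\ point of $F^i_t$ is a singleton, and $\mu^i_{t-1}$ is carried by the union of $F^i_t$ and countably many components.
\end{asm}

Under this assumption, the set
\[
N_F:=\bigcup_{t,i}\big\{X^i_{t-1}\in F^i_t,\ X^i_t\ne X^i_{t-1}\big\}
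\]
is polar. The choice $F^i_t=\emptyset$ is allowed.

\section{Removing a Small Drift}\label{s.repair}

\subsection{Two lemmas}
The first lemma deals with a single component.

\begin{lem}\label{l.order}
Let $I\subset\R^k$ be open and convex and let $K\subset I$ be compact. Let $\pi$ be a martingale coupling of non-zero finite measures $\alpha,\beta$, with $C(\pi_x)=\overline I$ for $\alpha$-a.e.\ $x$. Suppose that $\alpha_n\to\alpha$ and $\beta_n\to\beta$, that $\alpha_n$ is carried by $K$, and that $\alpha_n$ and $\beta_n$ have the same mass and the same mean. Then $\alpha_n\le_c\beta_n$ for all large $n$.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, there are convex Lipschitz functions $\chi_n$ with $\alpha_n(\chi_n)>\beta_n(\chi_n)$. Fix $x_0\in I$. Subtracting affine functions and scaling, we may assume
\[
\chi_n\ge0,\qquad\chi_n(x_0)=0,\qquad\beta_n(\chi_n)<\alpha_n(\chi_n)=1 .
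\]
Let $K'\subset I$ be compact. Since $C(\beta)=\overline I$, there are finitely many open balls of positive $\beta$-measure such that the convex hull of any choice of one point from each ball contains $K'$. For large $n$ these balls have $\beta_n$-measure at least some $c>0$. So each contains a point where $\chi_n\le1/c$, and thus $\chi_n\le1/c$ on $K'$.

Hence a subsequence of $\chi_n$ converges locally uniformly on $I$. Let $(x_j)$ be dense in $I$ and let $a_{j,n}$ be an affine function supporting $\chi_n$ at $x_j$. We may assume that $a_{j,n}\to a_j$ for every $j$. Then $\chi:=\sup_ja_j$ is convex and lower semi-continuous, and it is the limit of $\chi_n$ on $I$. In particular $\alpha(\chi)=1$. Also,
\[
\beta(\chi)=\sup_J\lim_n\beta_n\Big(\max_{j\le J}a_{j,n}\Big)\le1 .
\]
Therefore $\pi_x(\chi)=\chi(x)$ for $\alpha$-a.e.\ $x$. Take such an $x\in I$ with $C(\pi_x)=\overline I$, and let $a$ support $\chi$ at $x$. The closed convex set $\{\chi\le a\}$ carries $\pi_x$, so it contains $I$. Thus $\chi$ is affine on $I$. It attains its minimum, zero, at $x_0$, so it vanishes on $I$. This contradicts $\alpha(\chi)=1$.
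\end{proof}

Different components may send mass to a common face. The next lemma corrects the way in which this mass is shared. Let $\Sigma$ be the set of probability vectors in $\R^p$.

\begin{lem}\label{l.share}
Let $\beta$ be a finite measure on $\R^k$ with finite first moment. Let $g^n,g$ be $\Sigma$-valued Borel functions with $g^n\to g$ weak$^*$ in $L^\infty(\beta)$. Then there are $\Sigma$-valued $\tilde g^n$ such that $\tilde g^n-g^n\to0$ in $L^1(\beta)$ and, for large $n$ and every $j$,
\[
\tilde g^n_j=0\ \text{ on }\{g_j=0\},\qquad \int(1,y)\,\tilde g^n_j\,d\beta=\int(1,y)\,g_j\,d\beta .
\]
\end{lem}

\begin{proof}
The functions $s^n:=\sum_jg^n_j\one_{\{g_j=0\}}$ tend to zero in $L^1(\beta)$. Replacing $g^n_j$ by $g^n_j\one_{\{g_j>0\}}+s^ng_j$, we may assume that $g^n-g$ belongs to
\[
V:=\Big\{u\in L^\infty(\beta;\R^p)\ :\ \sum_ju_j=0,\ \ u_j=0\text{ on }\{g_j=0\}\text{ for all }j\Big\}.
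\]
Let $V_0$ be the subspace of those $u\in V$ for which $|u_j|\le Cg_j$ for some constant $C$ and all $j$. Set $Au:=(\int(1,y)u_j\,d\beta)_{j\le p}$.

If $u\in V$, then the product of $u$ with the indicator of $\{\min_{j:g_j>0}g_j>1/r\}$ lies in $V_0$, and it converges boundedly to $u$ as $r\to\infty$. So $A(V_0)$ is dense in the finite dimensional space $A(V)$, and the two spaces are equal. Since $A(g^n-g)\to0$, a linear right inverse of $A$ on $V_0$ provides $v^n\in V_0$ and $\eps_n\to0$ with
\[
Av^n=-A(g^n-g),\qquad|v^n_j|\le\eps_ng_j .
\]
For large $n$, take $\tilde g^n:=(1-\eps_n)(g^n+v^n)+\eps_ng$.
\end{proof}

\subsection{One period}
Let $\xi$ and $Y$ be random vectors. A \emph{modification} of $Y$ is a Borel function of $(\xi,Y,U)$, where $U$ is uniformly distributed and independent of $(\xi,Y)$. Several successive modifications can be realized as a single one.

\begin{lem}\label{l.one}
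Let $\mu\le_c\nu$ and $F$ be as in Assumption \ref{a.main}. For every $\eps>0$ there is $\delta>0$ with the following property. Suppose that $X\sim\mu$ is a function of a random vector $\xi$, that $Y\sim\nu$, and that
\begin{equation}\label{e.defect}
\E\big|\E[Y|\xi]-X\big|+\Prb(X\in F,\ Y\ne X)<\delta .
\end{equation}
Then $Y$ has a modification $Y'\sim\nu$ with $\E[Y'|\xi]=X$ and $\Prb(Y'\ne Y)<\eps$.
\end{lem}

\begin{proof}
Fix $\eps\in(0,1)$ and a sequence $(\xi_n,X_n,Y_n)$ along which the left side of \eqref{e.defect} tends to zero. It suffices to construct, along a subsequence, the required modifications with $5\eps$ in place of $\eps$. We modify $Y_n$ four times, keeping its name and its law $\nu$.

We may assume that the law of $(X_n,Y_n)$ converges. Its limit $\pi^0$ is a martingale coupling of $\mu$ and $\nu$. As the law of $X_n$ does not depend on $n$, this convergence persists after restriction to $\{X_n\in B\}$, for any Borel set $B$.

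\step{1}{Full components} With probability $\eps$, independently of everything else, redraw $Y_n$ from $\hat\pi_{X_n}$. The left side of \eqref{e.defect} does not increase. The limit law becomes $\pi:=(1-\eps)\pi^0+\eps\hat\pi$, and $C(\pi_x)=\overline{I(x)}$ for $\mu$-a.e.\ $x$.

\step{2}{Reduction to compact sets} Choose distinct components $I_1,\dots,I_p$ and compact sets $K_j\subset I_j\setminus F$ of positive $\mu$-measure such that $K:=\bigcup_jK_j$ satisfies $\mu(K\cup F)>1-\eps$. Let $\alpha_j,\beta_j$ be the marginals of $\one_{K_j}(x)\pi$ and let $\beta:=\sum_j\beta_j$. Let $\beta^n$ be the law of $Y_n$ on the event $\{X_n\in K\}$. Then $\beta^n\to\beta$, and these measures have the same mass.

The measure $\nu-\beta$ is the sum of $\mu|_F$ and a measure of mass less than $\eps$. The law of $Y_n$ on $\{X_n\in F\}$ is dominated by $\nu-\beta^n$ and converges to $\mu|_F$ in total variation. Hence $(\beta^n-\beta)^+$ has mass at most $\eps+o(1)$. By the Kantorovich--Rubinstein theorem, it can be transported to $(\beta^n-\beta)^-$ at a cost, for the Euclidean distance, that tends to zero.

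Use this transport to modify $Y_n$ on $\{X_n\in K\}$. On $\{X_n\notin K\}$, redraw $Y_n$ from $\pi_{X_n}$. Altogether $Y_n$ changes with probability at most $2\eps+o(1)$. Now $\E[Y_n|\xi_n]=X_n$ on $\{X_n\notin K\}$, and we make no further change on this event. On $\{X_n\in K\}$ the law of $Y_n$ is $\beta$, and the change tends to zero in $L^1$. So the limit law is still $\pi$, and
\[
b_n:=\E[Y_n|\xi_n]-X_n\to0\quad\text{in }L^1 .
\]

\step{3}{Separating the components} Let $g^n_j\beta$ be the law of $Y_n$ on $\{X_n\in K_j\}$, and write $\beta_j=g_j\beta$. The densities are bounded and $g^n_j\beta\to\beta_j$. So $g^n\to g$ weak$^*$, and Lemma \ref{l.share} gives $\tilde g^n$.

On each event $\{X_n\in K_j\}$, use a maximal coupling to give $Y_n$ the law $\tilde g^n_j\beta$. The probability of a change tends to zero. By uniform integrability the change tends to zero in $L^1$, so the conclusions of Step 2 are preserved. In addition, for large $n$,
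\begin{equation}\label{e.balanced}
Y_n\in\overline{I_j}\ \text{ a.s.\ on }\{X_n\in K_j\},\qquad\E[Y_n-X_n;\,X_n\in K_j]=0 .
\end{equation}

\step{4}{Removing the drift} Fix $j$ and work on $\{X_n\in K_j\}$, inside the affine hull of $I_j$. If $I_j$ is a point, there is nothing to do. Otherwise choose $\gamma_n\to0$ with $\Prb(|b_n|>\gamma_n)\to0$. Set $p_n:=\eps$ on $\{|b_n|\le\gamma_n\}$, $p_n:=1$ elsewhere, and $Z_n:=X_n-(1-p_n)b_n/p_n$. Then
\begin{equation}\label{e.bary}
(1-p_n)\,\E[Y_n|\xi_n]+p_nZ_n=X_n,\qquad|Z_n-X_n|\le\gamma_n/\eps .
\end{equation}
Consider the measures
\[
\alpha'_n:=\E[p_n\delta_{Z_n};\,X_n\in K_j],\qquad\beta'_n:=\E[p_n\delta_{Y_n};\,X_n\in K_j].
\]
They have the same mass and, by \eqref{e.balanced} and \eqref{e.bary}, the same mean. They converge to $\eps\alpha_j$ and $\eps\beta_j$. For large $n$, the measure $\alpha'_n$ is carried by a fixed compact subset of $I_j$. By Step 1 and Lemma \ref{l.order}, $\alpha'_n\le_c\beta'_n$ for large $n$.

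Strassen's theorem gives a martingale kernel $\kappa^n$ from $\alpha'_n$ to $\beta'_n$. With conditional probability $p_n$ given $(\xi_n,Y_n)$, redraw $Y_n$ from $\kappa^n_{Z_n}$. This preserves the law of $Y_n$ on $\{X_n\in K_j\}$. By \eqref{e.bary}, the new conditional mean is $X_n$.

Over all $j$, this last step changes $Y_n$ with probability at most $\eps+o(1)$. The four steps together change it with probability at most $4\eps+o(1)$.
\end{proof}

\subsection{Several groups and periods}

\begin{prp}\label{p.repair}
Under Assumption \ref{a.main}, for every $\eps>0$ there is $\delta>0$ such that
\[
\eta\in\Pi,\quad\varrho(\eta)+\eta(N_F)<\delta\qquad\Rightarrow\qquad\inf_{\eta'\in\cQ}\|\eta-\eta'\|_\ell<\eps .
\]
\end{prp}

\begin{proof}
Consider a sequence in $\Pi$ along which $\varrho(\eta)+\eta(N_F)\to0$; we suppress its index. Let $X$ have law $\eta$, and let $U^i_t$ be independent uniform variables, independent of $X$. Set $\xi_t:=(X_s,U_s)_{s<t}$ and $Y_0:=X_0$.

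Suppose that $Y_{t-1}$ has been constructed as a function of $\xi_t$, that $Y^i_{t-1}\sim\mu^i_{t-1}$ for every $i$, and that $\Prb(Y_{t-1}\ne X_{t-1})\to0$. By uniform integrability, $\E|Y_{t-1}-X_{t-1}|\to0$. The conditional mean of $X_t$ given $\xi_t$ equals its conditional mean given $X_0,\dots,X_{t-1}$. So the left side of \eqref{e.defect} tends to zero for the triple $(\xi_t,Y^i_{t-1},X^i_t)$. Lemma \ref{l.one} gives a function $Y^i_t$ of $(\xi_t,X^i_t,U^i_t)$ with
\[
Y^i_t\sim\mu^i_t,\qquad\E[Y^i_t|\xi_t]=Y^i_{t-1},\qquad\Prb(Y^i_t\ne X^i_t)\to0 .
\]
The resulting process $Y$ is a martingale, so its law $\eta'$ is in $\cQ$. Since $\Prb(Y\ne X)\to0$ and $\ell$ is uniformly integrable over $\Pi$, we get $\|\eta-\eta'\|_\ell\to0$.
\end{proof}

\section{Duality}\label{s.dual}

\subsection{Main duality}
Recall that $\dD(f)$ is the infimum of $\mu(\phi)$ over all Borel $\phi$ of linear growth and all bounded strategies $H$ such that $\oplus\phi+H\cdot X\ge f$ on $\Om$. Let $\dD_0(f)$ be the same infimum over all strategies and all integrable Borel functions $\phi^i_t$ with values in $(-\infty,\infty]$. By \eqref{e.js}, $\dP\le\dD_0\le\dD$ on $\cB_\ell$.

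\begin{thm}[\textbf{Duality}]\label{t.main}
The following are equivalent.
\begin{enumerate}
\item For each $i$ and $t\ge1$, the measure $\mu^i_{t-1}$ is carried by countably many components of $(\mu^i_{t-1},\mu^i_t)$.
\item $\dP(f)=\dD(f)$ for every $f\in\cB_\ell$.
\item $\dD_0(\one_N)=0$ for every Borel polar set $N$.
\item $\dP(\fa)=\inf\{c\in\R:\ c+\fh\ge\fa\text{ for some }\fh\in\fH\}$ for every $\fa\in\cX''$.
\end{enumerate}
\end{thm}

The implication (2)$\Rightarrow$(3) is clear. Subsection \ref{ss.gap} shows that each of (3) and (4) implies (1). That (1) implies (2) and (4) is the case $F^i_t=\emptyset$ of the next result.

\begin{thm}\label{t.polar}
Suppose that Assumption \ref{a.main} holds.
\begin{enumerate}
\item For every $\eps>0$ there is $R<\infty$ with the following property. Each $f\in\cB_\ell$ with $\|f\|_\ell\le1$ admits $\phi$ and $H$ such that $\|\phi^i_t\|_\ell\le R$, $\|H\|\le R$ and
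\[
\oplus\phi+H\cdot X+R\one_{N_F}\ge f\ \text{ on }\Om,\qquad\mu(\phi)\le\dP(f)+\eps .
\]
\item For every $\fa\in\cX''$,
\[
\dP(\fa)=\inf\{c\in\R:\ c+\fh+a\,\fI(\one_{N_F})\ge\fa\text{ for some }\fh\in\fH,\ a\in\R\}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Condition (1) of Theorem \ref{t.main} holds for irreducible pairs, that is, for pairs with a single component. Examples are the marginals of the multi-dimensional Black--Scholes and Bachelier models with non-degenerate volatility. It also holds when $\mu^i_{t-1}$ is purely atomic. For centered Gaussian laws with positive definite covariances $A\le B$, it holds exactly when $B-A$ is positive definite. Indeed, if $(B-A)v=0$, then $v\cdot X$ cannot move, so all components lie in hyperplanes. The infimum in (2) need not be attained; see \cite[Section 8]{BNT}.
\end{rem}

\subsection{Strategies with a fixed bound}
For $M>0$, let $\dD_M$ be defined as $\dD_0$, with the restriction $\|H\|\le M$. Set
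\[
\dP_M(f):=\sup_{\eta\in\Pi}\{\eta(f)-M\varrho(\eta)\}.
\]
The next result holds for all marginals.

\begin{prp}\label{p.bounded}
We have $\dP_M=\dD_M$ on $\cB_\ell$. If $\|f\|_\ell\le C$, then $\dD_M(f)$ has an $\eps$-optimizer for which the norms $\|\phi^i_t\|_\ell$ are bounded by a constant depending only on $C,M,\eps$ and the marginals.
\end{prp}

\begin{proof}
By \eqref{e.drift}, $\dP_M\le\dD_M$. We use twice the following remark. If $\oplus u\ge0$, then the infima of the $u^i_t$ have a non-negative sum, so adding constants with sum zero makes every $u^i_t$ non-negative.

\step{1}{Continuous claims} Let $f\in\cC_\ell$. By \eqref{e.drift} and the minimax theorem on the compact set $\Pi$,
\[
\dP_M(f)=\inf_H\sup_{\eta\in\Pi}\eta(f-H\cdot X),
\]
where $H$ is continuous and $\|H\|\le M$. The Kantorovich duality \cite{Kel} for the inner supremum gives $\dD_M(f)\le\dP_M(f)$.

\step{2}{Borel claims} Let $0\le f_n\uparrow f$ be arbitrary functions, and let $(\phi^n,H^n)$ dominate $f_n$ with $\|H^n\|\le M$ and $\mu(\phi^n)\le c$. By the remark, we may assume that the functions $\phi^{n,i}_t(x)+2M(1+|x|)$ are non-negative. By \cite[Lemma A1.1]{DS}, after passing to forward convex combinations, each $\phi^{n,i}_t$ converges $\mu^i_t$-a.e. Let $\phi:=\limsup_n\phi^n$. Fatou's lemma gives $\mu(\phi)\le c$.

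Lemma \ref{l.cluster} gives a strategy $H$ whose value on each path is a cluster point of $(H^n)$. Hence $\|H\|\le M$ and $\oplus\phi+H\cdot X\ge f$. So $\dD_M$ is continuous along increasing sequences of non-negative functions. By Step 1 and Lemma \ref{l.choquet}, $\dP_M=\dD_M$ on non-negative Borel functions. Adding a multiple of $\ell$ shifts both values by the same amount, so they agree on $\cB_\ell$.

\step{3}{Bounds} Let $(\phi,H)$ dominate $f$, and set $w:=(C+2M)\ell$. Then $g:=f-H\cdot X+w$ satisfies $0\le g\le2w$. Write $\oplus\phi+w=\oplus u$ with $u\ge0$, so that $\oplus u\ge g$. With $C':=2(C+2M)m(T+1)$ we have $g\le C'(1+\max_{t,i}|X^i_t|)$. Therefore, for each $r>0$, the functions
\[
\tilde u^i_t(x):=\min\{u^i_t(x),\,C'(1+r)\}+C'(1+|x|)\one_{\{|x|>r\}}
\]
also satisfy $\oplus\tilde u\ge g$. The cost of the last terms tends to zero as $r\to\infty$, independently of $f$. Subtracting $w$ again gives the required hedge.
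\end{proof}

\subsection{Duality in $\cB_\ell$}

\begin{proof}[Proof of Theorem \ref{t.polar}\,(1)]
Let $\delta$ be given by Proposition \ref{p.repair} for $\eps/2$, and let $M:=2L/\delta$. Then
\[
\dP_M(f-M\one_{N_F})=\sup_{\eta\in\Pi}\big\{\eta(f)-M[\varrho(\eta)+\eta(N_F)]\big\}.
\]
If $\varrho(\eta)+\eta(N_F)<\delta$, the expression in braces is at most $\dP(f)+\eps/2$. Otherwise it is at most $L-2L\le\dP(f)$. It remains to apply Proposition \ref{p.bounded} to $f-M\one_{N_F}$, with $C=1+M$.
\end{proof}

\subsection{Duality in the bidual}

\begin{proof}[Proof of Theorem \ref{t.polar}\,(2)]
Both $\fh$ and $\fI(\one_{N_F})$ vanish on $\cQ$, so the infimum is at least $\dP(\fa)$. For the converse, consider the seminorm
\[
q(\eta):=\sup\{\eta(h)\ :\ h\in\cH,\ \|h\|_\ell\le1\},\qquad\eta\in\cX'.
\]

\step{1}{Positive functionals} Let $\eta_n\in\cX'_+$ satisfy $\eta_n(\ell)=L$ and $q(\eta_n)+\eta_n^c(N_F)\to0$. We claim that $\dist(\eta_n,\cQ)\to0$.

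Since $\ell-L\in\cH$, we have $\eta_n(1)\to1$. Hence $\eta_n(\phi(X^i_t))\to\mu^i_t(\phi)$, uniformly over continuous $\phi$ with $\|\phi\|_\ell\le1$. The functional $\eta_n-\eta^c_n$ is positive and vanishes on compactly supported functions. For each $r$, we have $\ell\le2\sum_{t,i}(|X^i_t|-r)^+$ outside a compact set. So
\[
\|\eta_n-\eta_n^c\|\le2\sum_{t,i}\eta_n\big((|X^i_t|-r)^+\big).
\]
Letting first $n$ and then $r$ tend to infinity, we get $\|\eta_n-\eta_n^c\|\to0$. Consequently the marginals $\lambda^i_{t,n}$ of $\eta^c_n$ converge to $\mu^i_t$ in the weighted total variation norm.

Multiply $\eta_n^c$ by $\prod_{t,i}\min\{1,d\mu^i_t/d\lambda^i_{t,n}\}(X^i_t)$, and then add a coupling of the missing parts of the marginals. This gives $\tilde\eta_n\in\Pi$ with $\tilde\eta_n-\eta_n^c\to0$ in total variation. By uniform integrability, $\|\tilde\eta_n-\eta^c_n\|_\ell\to0$ as well. Hence $\tilde\eta_n(N_F)\to0$ and $q(\tilde\eta_n)\to0$, and \eqref{e.drift} gives $\varrho(\tilde\eta_n)\to0$. The claim now follows from Proposition \ref{p.repair}.

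\step{2}{Separation} Set $\fz:=\fa-\dP(\fa)$, so that $\fz\le0$ on $\cQ$. For $\eta\in\cX'_+$ we have $\fz(\eta)\le\|\fz\|\dist(\eta,\R_+\cQ)$, and this distance is at most $\eta(\ell)$. By Step 1 and homogeneity, for each $\eps>0$ there is $R$ such that
\[
\fz(\eta)-\eps\,\eta(\ell)-R\,\eta^c(N_F)\le R\,q(\eta),\qquad\forall\,\eta\in\cX'_+ .
\]
The sandwich form of the Hahn--Banach theorem gives a linear functional $\fh\le Rq$ on $\cX'$ that dominates the left side on $\cX'_+$. It is bounded and vanishes on $\cH^\perp$, so $\fh\in\fH$. Thus
\[
\fa\le[\dP(\fa)+\eps L]+[\fh+\eps(\ell-L)]+R\,\fI(\one_{N_F}),
\]
and the second bracket belongs to $\fH$.
\end{proof}

\subsection{The duality gap}\label{ss.gap}

\begin{proof}[End of the proof of Theorem \ref{t.main}]
Suppose that (1) fails for some $(t,i)$. We show that (3) and (4) fail. Let $\hat\pi$ and $I$ refer to the pair $(\mu^i_{t-1},\mu^i_t)$. The set
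\[
N:=\big\{X^i_t\notin\overline{I(X^i_{t-1})}\big\}
\]
is Borel and polar.

\step{1}{Different components} The points whose component is $\mu^i_{t-1}$-null form a set of positive measure. Let $x$ be such a point and let $k:=\dim I(x)$. The support of $\hat\pi_x$ contains $k+1$ affinely independent points. So there are $k+1$ rational balls, and a rational $\kappa>0$, such that each ball has $\hat\pi_x$-measure at least $\kappa$ and no affine subspace of dimension less than $k$ meets all the balls. There are only countably many such choices. Hence the same $k$, balls and $\kappa$ serve for all $x$ in a Borel set $A$ with $\mu^i_{t-1}(A)>0$.

If $x,x'\in A$ have different components, then $\overline{I(x)}\cap\overline{I(x')}$ is empty or has dimension less than $k$. Otherwise the two relative interiors would meet. Therefore
\begin{equation}\label{e.outside}
\hat\pi_{x'}\big(\R^{d_i}\setminus\overline{I(x)}\big)\ge\kappa .
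\end{equation}

\step{2}{Almost martingales that charge $N$} Let $H$ be any strategy. Let the groups start independently and evolve independently up to date $t-1$, each with the kernels $\hat\pi$ of its own marginals. Choose $M$ so large that
\[
E:=\{X^i_{t-1}\in A,\ |H^i_t|\le M\}
\]
has probability at least $\mu^i_{t-1}(A)/2$. Fix $\delta>0$ and partition $\R^{d_i}$ into cubes of diameter $\delta$.

On $E$, draw a fresh point $X'$ from the conditional law of $X^i_{t-1}$ given $E$ and the cube containing $X^i_{t-1}$. Then draw $X^i_t$ from $\hat\pi_{X'}$. Off $E$, and for all other groups and later dates, use the kernels $\hat\pi$ at the current position. Since $X'$ and $X^i_{t-1}$ have the same law on $E$, the resulting measure $\eta_\delta$ is in $\Pi$.

The only drift of $\eta_\delta$ is $b:=\E[X^i_t|\cF_{t-1}]-X^i_{t-1}$, and $|b|\le\delta\one_E$. The points of $A$ have null components, so $X'$ and $X^i_{t-1}$ lie a.s.\ in different components. By \eqref{e.outside},
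\[
\eta_\delta(N)\ge c_0:=\kappa\,\mu^i_{t-1}(A)/2 .
\]

\step{3}{Failure of (3)} Suppose that $\oplus\phi+H\cdot X\ge\one_N$ with integrable $\phi$, and construct $\eta_\delta$ for this $H$. Then $H\cdot X=H\cdot Z+H^i_t\cdot b$, where $Z$ is an $\eta_\delta$-martingale and $|H^i_t\cdot b|\le M\delta$. By \eqref{e.js}, $c_0\le\mu(\phi)+M\delta$. Since $\delta$ is arbitrary, $\dD_0(\one_N)\ge c_0>0$.

\step{4}{Failure of (4)} Construct $\eta_\delta$ for $H=0$. Let $\lambda$ be the law of $\xi=(X_0,\dots,X_{t-1})$, and note that $\int b\,d\lambda=0$. Let $\omega(\xi,y)$ be the path that begins with $\xi$, in which group $i$ jumps to $y$ at date $t$, and which has no other move after date $t-1$. With $e_j$ the unit vectors of $\R^{d_i}$, set
\[
\zeta:=\sum_j\int b_j(\xi)\,\big(\delta_{\omega(\xi,e_j)}-\delta_{\omega(\xi,0)}\big)\,\lambda(d\xi).
\]
All marginals of $\zeta$ vanish, and $\zeta(G\cdot X)=\int G^i_t\cdot b\,d\lambda=\eta_\delta(G\cdot X)$ for every bounded strategy $G$. So $\eta_\delta-\zeta\in\cH^\perp$. Moreover $\|\zeta\|_\ell\le C\delta$, with $C$ independent of $\delta$.

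If $c+\fh\ge\fI(\one_N)$ with $\fh\in\fH$, then
\[
c\ge\eta_\delta(N)-\fh(\zeta)\ge c_0-C\|\fh\|\delta .
\]
Hence $c\ge c_0>0$, whereas $\dP(\fI(\one_N))=0$.
\end{proof}

\section{Single-Asset Marginals}\label{s.single}

In this section $d_1=\dots=d_m=1$. The marginals are arbitrary.

\subsection{Set-up}
For $\mu\le_c\nu$ on $\R$, set
\[
U(z):=\int(y-z)^+\,(\nu-\mu)(dy),\qquad O:=\{U>0\}.
\]
The function $U$ is continuous. Let $I_k$ be the connected components of $O$. Every martingale coupling $\pi$ leaves the points outside $O$ fixed and moves $I_k$ into its closure \cite{BJ,BNT}. The irreducible components are, $\mu$-a.e., the intervals $I_k$ and the points outside $O$ \cite[Section 2.4]{DT}.

We write $O^i_t$ for the set $O$ of the pair $(\mu^i_{t-1},\mu^i_t)$. Assumption \ref{a.main} holds with $F^i_t=\R\setminus O^i_t$. Theorems \ref{t.main} and \ref{t.polar} thus give the following.

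\begin{cor}\label{c.one}
The duality holds in $\cB_\ell$ and in $\cX''$ once the indicator of the polar set $\bigcup_{t,i}\{X^i_{t-1}\notin O^i_t,\ X^i_t\ne X^i_{t-1}\}$ is added to the hedges. It holds without this addition if and only if the restriction of each $\mu^i_{t-1}$ to $\R\setminus O^i_t$ is purely atomic.
\end{cor}

We turn to unbounded claims and to dual attainment. If $e$ is a finite left endpoint of $I_k$ and $z\in I_k$, then $U(z)=\int_{\{x\in I_k\}}[(z-y)^+-(z-x)^+]\,d\pi$. A symmetric formula holds at a right endpoint. By dominated convergence,
\begin{equation}\label{e.atom}
w_k(e):=\lim_{I_k\ni z\to e}\frac{U(z)}{|z-e|}=\pi(I_k\times\{e\})
\end{equation}
for every martingale coupling $\pi$. Let $J_k$ be $I_k$ together with those endpoints for which $w_k(e)>0$. Set $J(x):=J_k$ for $x\in I_k$, and $J(x):=\{x\}$ for $x\notin O$. Every $\eta\in\cQ$ is carried by the Borel set
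\[
\Om_*:=\big\{X^i_t\in J^i_t(X^i_{t-1})\ \text{ for all }i\text{ and }t\ge1\big\}.
\]
An initial segment of a path in $\Om_*$, continued as a constant, is again in $\Om_*$.

\subsection{Dual elements}

\begin{dfn}
A \emph{spread} for $(\mu,\nu)$ is a function $\theta\ge0$ on $\{(x,y):y\in J(x)\}$ that vanishes for $x\notin O$ and satisfies
\[
\theta(x,y)=\chi_k(y)-\chi_k(x)-p_k(x)(y-x),\qquad x\in I_k,\ y\in J_k .
\]
Here $\chi_k:J_k\to\R$ is convex and $p_k(x)\in\partial\chi_k(x)$.
\end{dfn}

The price in the next lemma is the generalized integral of \cite[Section 4]{BNT}. We include the short proof.

\begin{lem}\label{l.spread}
The \emph{price} $\langle\theta\rangle:=\pi(\theta)\in[0,\infty]$ of a spread does not depend on the martingale coupling $\pi$. A sequence of spreads with bounded prices has a subsequence that converges pointwise to a spread.
\end{lem}

\begin{proof}
Let $j_k(e)\ge0$ be the jump of $\chi_k$ at $e\in J_k\setminus I_k$, and let $j_k:=0$ on $I_k$. If $p_k$ is the right derivative, Taylor's formula reads
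\[
\theta(x,y)=\int_{I_k}\big[(y-z)^+-(x-z)^+-\one_{\{z\le x\}}(y-x)\big]\,\chi_k''(dz)+j_k(y).
\]
The integrand is non-negative. Another choice of $p_k$ does not change $\pi_x(\theta(x,\cdot))$. So Fubini's theorem and \eqref{e.atom} give
\[
\pi(\theta)=\sum_k\Big[\int_{I_k}U\,d\chi_k''+\sum_{e\in J_k\setminus I_k}w_k(e)\,j_k(e)\Big].
\]
Fix $x\in I_k$ and $y\in J_k$, and let $S$ be the part of the segment from $x$ to $y$ that lies in $I_k$. Then $\theta(x,y)\le\int_S|y-z|\,\chi_k''(dz)+j_k(y)$. By \eqref{e.atom}, the ratio $|y-z|/U(z)$ is bounded on $S$. Hence $\theta(x,y)\le C(x,y)\langle\theta\rangle$, with $C(x,y)$ independent of $\theta$.

Given spreads $\theta^n$ with bounded prices, fix $x_k\in I_k$ and take $\chi^n_k:=\theta^n(x_k,\cdot)$. These convex functions are pointwise bounded on $J_k$. The corresponding $p^n_k$ are non-decreasing and locally bounded on $I_k$. By Helly's theorem and a diagonal argument, all of them converge pointwise along a subsequence.
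\end{proof}

\begin{dfn}\label{d.hedge}
A \emph{hedge} consists of Borel functions $r^i_t:\R\to[0,\infty]$ for $t\ge0$, spreads $\theta^i_t$ for $(\mu^i_{t-1},\mu^i_t)$ for $t\ge1$, and a strategy $H$. Its wealth on $\Om_*$, before and after the options of date $t$ are paid, is given by $V_0:=0$ and
\[
V_t:=W_{t-1}+\sum_i\theta^i_t(X^i_{t-1},X^i_t)+H_t\cdot(X_t-X_{t-1}),\qquad W_t:=V_t+\sum_ir^i_t(X^i_t).
\]
We require that $V_t\ge0$ on $\Om_*$ for every $t$. The \emph{price} of the hedge is $\mu(r)+\sum_{t,i}\langle\theta^i_t\rangle$.
\end{dfn}

Such a hedge is semi-static in the usual sense. Indeed, after adding affine functions, each $\chi_k$ vanishes on $J_k\setminus I_k$. Then the $\chi_k$, extended by zero, form one function $\chi^i_t$ on $\R$. On $\Om_*$, the wealth $W_T$ is the sum of trading gains and of the options $r^i_t+\chi^i_t-\chi^i_{t+1}$, where $\chi^i_0=\chi^i_{T+1}=0$.

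If the price is finite, then $W_T\ge0$, Lemma \ref{l.spread} and \eqref{e.js} imply that
\begin{equation}\label{e.price}
\eta(W_T)\ \text{ is the price of the hedge, for every }\eta\in\cQ .
\end{equation}
For any $f:\Om\to[0,\infty]$, let $\dD_*(f)$ be the infimum of the prices of all hedges with $W_T\ge f$ on $\Om_*$. We now state the two properties of hedges that we need.

\begin{lem}[\textbf{Normal form}]\label{l.normal}
Let $\phi$ be Borel of linear growth, let $H$ be bounded, and suppose that $\oplus\phi+H\cdot X\ge0$ on $\Om$. Then there is a hedge with price $\mu(\phi)$ and with $W_T=\oplus\phi+H\cdot X$ on $\Om_*$.
\end{lem}

\begin{proof}
Set $\chi^i_{T+1}:=0$. For $t=T,\dots,1$, let $\chi^i_t$ be the convex envelope of $\phi^i_t+\chi^i_{t+1}$, and let $r^i_t:=\phi^i_t+\chi^i_{t+1}-\chi^i_t\ge0$. On all of $\Om$, define
\[
W_t:=\sum_{s\le t}\sum_i\phi^i_s(X^i_s)+\sum_{1\le s\le t}H_s\cdot(X_s-X_{s-1})+\sum_i\chi^i_{t+1}(X^i_t).
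\]
We show by backward induction that the envelopes are finite and that $W_t\ge0$. By hypothesis, $W_T\ge0$.

Suppose that $W_t\ge0$ for some $t\ge1$. As a function of $X^i_t$ alone, $W_t$ is the sum of $\phi^i_t+\chi^i_{t+1}$ and an affine function. So $\chi^i_t$ is finite and of linear growth, hence Lipschitz. Moreover, the inequality persists when $\phi^i_t+\chi^i_{t+1}$ is replaced by $\chi^i_t$. Making this replacement for one asset after another, we obtain
\[
V_t:=W_t-\sum_ir^i_t(X^i_t)\ge0 .
\]
Evaluating $V_t$ at $X_t=X_{t-1}$ gives $W_{t-1}\ge0$.

Finally, $W_0=\sum_i(\phi^i_0+\chi^i_1)(X^i_0)\ge0$. Adding constants with sum zero, we write $W_0=\sum_ir^i_0(X^i_0)$ with $r^i_0\ge0$. For $t\ge1$,
\[
V_t-W_{t-1}=\sum_i\big[\chi^i_t(X^i_t)-\chi^i_t(X^i_{t-1})\big]+H_t\cdot(X_t-X_{t-1}).
\]
Let $p^i_t$ be the right derivative of $\chi^i_t$, and let $\theta^i_t$ be the spread defined by $\chi^i_t$ and $p^i_t$. With the strategy $H^i_t+p^i_t(X^i_{t-1})$, we obtain a hedge whose wealth is $(V,W)$. Its price is finite, and by \eqref{e.price} it equals $\mu(\phi)$.
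\end{proof}

\begin{lem}[\textbf{Closedness}]\label{l.closed}
Let $0\le f_n\uparrow f$ and $c:=\sup_n\dD_*(f_n)<\infty$. Then some hedge of price at most $c$ satisfies $W_T\ge f$ on $\Om_*$.
\end{lem}

\begin{proof}
Choose hedges $(r^n,\theta^n,H^n)$ for $f_n$ with prices at most $c+1/n$. Forward convex combinations of them have the same properties. By \cite[Lemma A1.1]{DS}, we may assume that each $r^{n,i}_t$ converges $\mu^i_t$-a.e. By Lemma \ref{l.spread}, we may assume that $\theta^{n,i}_t\to\theta^i_t$ pointwise. Let $r:=\limsup_nr^n$. Fatou's lemma shows that the price of $(r,\theta)$ is at most $c$. We may also set $H^{n,i}_t:=0$ on $\{X^i_{t-1}\notin O^i_t\}$, because asset $i$ does not move there.

Fix $\omega\in\Om_*$ and a date $t$ such that $r^i_s(X^i_s(\omega))<\infty$ for all $i$ and all $s<t$. We claim that $H^n_s(\omega)$ is bounded in $n$ for $s\le t$.

Suppose that this holds for the dates before $s$. Then $\limsup_nW^n_{s-1}(\omega)<\infty$. If $x:=X^i_{s-1}(\omega)$ lies in $O^i_s$, choose $h>0$ such that $x\pm h$ lie in the same interval as $x$. Consider the two paths that follow $\omega$ up to date $s-1$, move asset $i$ to $x\pm h$ at date $s$, and make no other move. They belong to $\Om_*$. The requirement $V^n_s\ge0$ on these paths reads
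\[
W^n_{s-1}(\omega)+\theta^{n,i}_s(x,x\pm h)\pm h\,H^{n,i}_s(\omega)\ge0 .
\]
This bounds $H^{n,i}_s(\omega)$ and proves the claim.

Let $H$ be the strategy given by Lemma \ref{l.cluster}, and let $(V,W)$ be the wealth of $(r,\theta,H)$. For $\omega$ and $t$ as above, there is a subsequence along which $H^n_s(\omega)\to H_s(\omega)$ for all $s\le t$. Along it,
\[
V_t(\omega)\ge\limsup_nV^n_t(\omega)\ge0,\qquad W_t(\omega)\ge\limsup_nW^n_t(\omega).
\]
For all other pairs $(\omega,t)$ with $\omega\in\Om_*$, we have $V_t(\omega)=W_t(\omega)=\infty$. So $(r,\theta,H)$ is a hedge, and $W_T\ge f$ on $\Om_*$.
\end{proof}

\subsection{Complete duality}
A function $f$ is \emph{upper semianalytic} if all the sets $\{f>c\}$ are analytic. Every Borel function has this property.

\begin{thm}[\textbf{Complete duality}]\label{t.complete}
Let $d_1=\dots=d_m=1$. For every upper semianalytic $f:\Om\to[0,\infty]$,
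\[
\dP(f)=\dD_*(f),
\]
and the infimum defining $\dD_*(f)$ is attained. If $f\le b$ for a constant $b$, then an optimal hedge can be chosen with $0\le r^i_t\le b$.
\end{thm}

\begin{proof}
By \eqref{e.price}, $\dP\le\dD_*$. Let $f\ge0$ be bounded and continuous. Since $\Pi$ is compact and $\varrho$ is lower semi-continuous, $\dP_M(f)\downarrow\dP(f)$ as $M\to\infty$. So Proposition \ref{p.bounded} and Lemma \ref{l.normal} give $\dD_*(f)\le\dP(f)$.

By Lemma \ref{l.closed}, $\dD_*$ is continuous along increasing sequences. Lemma \ref{l.choquet}, with the penalty that is zero on $\cQ$ and infinite elsewhere, now gives the duality. If the value is finite, attainment is Lemma \ref{l.closed} with $f_n=f$. Otherwise take $r\equiv\infty$.

Suppose that $f\le b$ and that $(r,\theta,H)$ is optimal. Let $\tau$ be the first date at which some $r^i_t(X^i_t)$ exceeds $b$, with $\tau=\infty$ if there is none. Replace $r$ by $\min\{r,b\}$ and $H_t$ by $H_t\one_{\{t\le\tau\}}$. The wealth is unchanged up to and including $V_\tau$. Since $V_\tau\ge0$, the new $W_\tau$ is at least $b$, and the wealth does not decrease afterwards. So we obtain a hedge for $f$, and its price is no larger.
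\end{proof}

For $T=0$ this is Kellerer's theorem on the line, and for $m=1$ it is the duality of \cite{BNT,NST}.

\subsection{Polar sets and optimal measures}

\begin{cor}
Let $d_1=\dots=d_m=1$.
\begin{enumerate}
\item An analytic set $N\subset\Om$ is polar if and only if there are $\mu^i_t$-null sets $N^i_t$ such that
\[
N\subset(\Om\setminus\Om_*)\cup\bigcup_{t,i}\{X^i_t\in N^i_t\}.
\]
\item Let $f\ge0$ be Borel with $\dP(f)<\infty$. There is a Borel set $\Gamma$ such that $\eta\in\cQ$ is optimal for $\dP(f)$ if and only if $\eta(\Gamma)=1$.
\end{enumerate}
\end{cor}

\begin{proof}
The set on the right in (1) is polar. Conversely, if $N$ is polar, apply Theorem \ref{t.complete} to $f=\infty\cdot\one_N$. The optimal hedge has price zero, so the sets $N^i_t:=\{r^i_t=\infty\}$ are null. On $\Om_*$, the wealth $W_T$ is infinite only if some $X^i_t$ lies in $N^i_t$.

For (2), take an optimal hedge and set $\Gamma:=\Om_*\cap\{W_T=f\}$. The claim follows from \eqref{e.price}.
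\end{proof}

\begin{rem}
Finitely many further constraints can be added, as in \cite[Section 6]{ES}. Let $g=(g_1,\dots,g_n)$ with $g_j\in\cB_\ell$, and suppose that zero is an interior point of $\{\eta(g):\eta\in\cQ\}$. For $f\in\cB_\ell$, the concave function
\[
v(z):=\sup\{\eta(f)\ :\ \eta\in\cQ,\ \eta(g)=z\}
\]
has a supergradient $a$ at zero, and then $v(0)=\dP(f-a\cdot g)$. Under condition (1) of Theorem \ref{t.main}, the constrained value $v(0)$ is therefore the pointwise superhedging price of $f$ when the claims $g_j$ are also traded at price zero. For single-asset marginals, Theorem \ref{t.complete} applied to $f-a\cdot g+C\ell$, with $C$ large, gives an optimal superhedge.
\end{rem}

\section{Appendix: Cluster Points and Capacities}

The first lemma is a pathwise form of the random subsequence argument of Kabanov and Stricker \cite{KS}.

\begin{lem}\label{l.cluster}
For any sequence of strategies $H^n$ there is a strategy $H$ with the following property. If the sequence $(H^n_1,\dots,H^n_t)(\omega)$ is bounded, then $(H_1,\dots,H_t)(\omega)$ is one of its cluster points.
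\end{lem}

\begin{proof}
List the scalar coordinates of $H^n$ in the order of their dates as $Z^n_1,Z^n_2,\dots$. Define recursively
\[
Z_j:=\inf_{k\ge1}\ \limsup_{n\to\infty}\Big[Z^n_j-k\sum_{l<j}|Z^n_l-Z_l|\Big],
\]
and replace infinite values by zero. This defines a strategy. Suppose that $(Z^n_1,\dots,Z^n_j)(\omega)$ is bounded, with compact cluster set $S$. The upper limit above is the maximum of $z_j-k\sum_{l<j}|z_l-Z_l(\omega)|$ over $z\in S$. By induction, some $z\in S$ has $z_l=Z_l(\omega)$ for all $l<j$. Hence $Z_j(\omega)$ is the largest value of $z_j$ among such points.
\end{proof}

The second lemma is the form of Choquet's theorem that underlies \cite{Kel,BNT}.

\begin{lem}\label{l.choquet}
Let $a:\Pi\to[0,\infty]$ be lower semi-continuous with minimum zero. Set $P(f):=\sup\{\eta(f)-a(\eta):a(\eta)<\infty\}$. Let $D$ be a monotone functional on all functions $f:\Om\to[0,\infty]$, and suppose that it is continuous along increasing sequences. If $P\le D$ on upper semianalytic functions and $D\le P$ on bounded continuous functions, then $P=D$ on upper semianalytic functions.
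\end{lem}

\begin{proof}
Let $g_n\downarrow g$ be bounded, non-negative and upper semi-continuous. The maps $\eta\mapsto\eta(g_n)-a(\eta)$ are upper semi-continuous on the compact set $\Pi$, and they decrease in $n$. So $P(g_n)\downarrow P(g)$. Taking $g_n$ continuous shows that $D(g)=P(g)$.

For $A\subset\Om\times[0,\infty)$, set $f_A(\omega):=\sup\{s:(\omega,s)\in A\}$, with $\sup\emptyset=0$. The set function $A\mapsto D(f_A)$ is monotone and continuous along increasing sequences. If $K_n\downarrow K$ are compact, then the functions $f_{K_n}$ are bounded and upper semi-continuous and decrease to $f_K$. So $D(f_{K_n})\downarrow D(f_K)$, and this set function is a capacity.

If $f$ is upper semianalytic, then $A:=\{(\omega,s):0\le s<f(\omega)\}$ is analytic and $f_A=f$. Choquet's theorem \cite[Theorem III.28]{DM} gives
\[
D(f)=\sup_{K}D(f_K)=\sup_KP(f_K)\le P(f),
\]
where $K$ ranges over the compact subsets of $A$.
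\end{proof}

\end{document}
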